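\documentclass{llncs}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\key}{\mathsf{key}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}

\title{Searching the overlap of two plane graphs\\ with one cursor per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Take a red and a blue plane straight-line graph of total size $n$.
Iacono, Khramtcova and Langerman showed that $O(n\log n)$ time and $O(n)$ space
suffice to give every red edge an implicit balanced search tree on its
intersections with the blue edges, navigable in constant time per step.
Their proof is built on the pseudoline sweep of Mantler and Snoeyink.
We give a short proof that needs no red-blue intersection algorithm.
Each red edge carries one number, which the vertices push up and down, and the
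values that this number passes are its intersections, already sorted.
The only tool we import is a persistent red-black tree.
The tree of an edge with $k$ intersections has height $O(\log(k+1))$,
where the earlier bound was $O(\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two plane graphs of total size $n$, one red and one blue, can intersect in
$k=\Theta(n^2)$ points. These points can be listed in $O(n\log n+k)$
time~\cite{chan94,CEGS94,ms88,ms01,ps94} and counted in $O(n\log n)$
time~\cite{CEGS94,ms01,ps94}.
Some algorithms need neither the list nor its length. They look for a few special
intersections on each red edge, and would like to find them by binary search.
Dehne et al.~\cite{dmt06} posed this as the \emph{batched red-blue search problem},
and solved it with $O(n\log^3 n)$ oracle queries and $O(n\log^2 n)$ space.

Iacono, Khramtcova and Langerman~\cite{IKL17} lowered these bounds to $O(n\log n)$
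and $O(n)$ with a general data structure, which they also applied to terrains,
Voronoi diagrams and stabbing circles.
Theirs is the only proof of this result that we know.
It starts from the algorithm of Mantler and Snoeyink~\cite{ms01}, which assigns a
\emph{witness} to each intersection, sweeps the plane with a pseudoline that bends
around the intersections not yet witnessed, and keeps the edges in \emph{bundles},
whose trees are split and merged. The status of that sweep is made persistent,
the bundles are copied to a \emph{life table}, and the table is swept in turn.

Below we recall the problem and say how our proof differs.

\subsection{Our result}

Let $R$ and $B$ be plane straight-line graphs with $n$ vertices and edges in all.
For an edge $e$ of $R$, let $k_e$ be the number of its intersections with edges of $B$.

\begin{problem}[RB-Preprocessing~\cite{IKL17}]\label{prob:rb}
Represent implicitly, for every edge $e$ of $R$, a balanced binary search tree $T_e$
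whose nodes are the $k_e$ intersections on $e$, in their order along $e$.
The representation must support three \emph{navigation queries}:
\begin{itemize}
\item find the root of $T_e$;
\item go from a node to its left or right child;
\item go from a node to its parent.
\end{itemize}
\end{problem}

We reprove the main theorem of~\cite{IKL17} (Theorem~2 there): Problem~\ref{prob:rb}
can be solved deterministically in $O(n\log n)$ time and $O(n)$ space, with $O(1)$
worst-case time per query (see Section~\ref{sec:technique}).

The word \emph{balanced} needs a comment. The problem statement in~\cite{IKL17} says
``perfectly balanced'', but what is proved there, and used in the applications,
is that the height is $O(\log n)$. We prove the stronger bound $O(\log(k_e+1))$.
Our trees are not perfectly balanced either. In fact, no pointer-based structure,
such as theirs or ours, can be perfectly balanced within the stated bounds
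(see Section~\ref{sec:perfect}, which the main proof does not use).

The proof is simpler in the following respects.
\begin{enumerate}
\item There are no witnesses or pseudolines. The sweep line is vertical, and the state
of the sweep is a nondecreasing sequence of numbers, updated by taking maxima and minima.
Its correctness is checked for one red edge at a time (Lemma~\ref{lem:cursor}).
\item No tree is split or merged. A bundle is just an interval of indices at a given time.
The persistent trees undergo only insertions and deletions, each changing $O(1)$
pointers, so the linear space bound is immediate.
\item One lemma, used twice, provides both levels of $T_e$ (Lemma~\ref{lem:slice}).
It also gives constant-time navigation in the part of a tree that lies between two keys,
a step left implicit in~\cite{IKL17}.
\end{enumerate}

Several ideas are inherited. Postponing an intersection until a vertex forces it, and
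paying for whole bundles by amortization, come from Mantler and Snoeyink~\cite{ms01};
see also the earlier sweeps in~\cite{chan94,ms88}. Our cursors can be read as a numerical
form of their sweep, and we prove from scratch what we need about it.
Numbering disjoint segments from bottom to top goes back to Guibas and Yao~\cite{GY80}.
Palazzi and Snoeyink~\cite{ps94} presort the segments in this way, and Chan and
Wilkinson~\cite{CW11} also reduce red-blue counting to operations on ranks.
Sweeping with a persistent tree is due to Sarnak and Tarjan~\cite{ST86}.
The two-level shape of $T_e$, and the life table behind its upper level,
are from~\cite{IKL17}.

\section{The preprocessing technique}\label{sec:technique}

As in~\cite{IKL17}, the vertices of the two graphs have distinct $x$ coordinates.
Edges of one color may share endpoints. So that the order of the intersections along an
edge is unambiguous, we take no vertex to lie on an edge of the other
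color.\footnote{Otherwise, break ties as if $B$ were moved up by an infinitesimal amount.
This keeps all proper crossings and their order. Note also that the proof uses only that
edges are $x$-monotone and that a red and a blue edge cross at most once, so it covers
the pseudoline arcs mentioned in~\cite{IKL17}.}

We first encode all intersections by $O(n)$ \emph{boxes} (Section~\ref{sec:cursors}).
We then show how to search a range of keys in a past version of a sorted list
(Section~\ref{sec:slices}), and combine the two (Section~\ref{sec:final}).

\subsection{Finding the intersections with cursors}\label{sec:cursors}

Number the red edges $r_1,r_2,\ldots$ and the blue edges $b_1,b_2,\ldots$ so that:
\begin{itemize}
\item[$(*)$] if two edges of the same color meet a vertical line in different points,
then the lower edge has the smaller index.
\end{itemize}
This takes one ordinary sweep per color, in $O(n\log n)$ time and $O(n)$ space.
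Beside the sweep status, keep a list from which nothing is deleted.
Insert the edges that start at a vertex, from bottom to top, directly after the edge that
runs immediately below that vertex, or at the front if there is none.
The status is always a subsequence of the list, so the final list satisfies $(*)$.

Give each red edge $r_i$ a \emph{cursor} $c_i$, initially $\frac12$.
We picture it sliding continuously along the axis of the blue indices.
Visit the vertices of both graphs from left to right. At a vertex $v$, consider the edges
that meet the vertical line $\ell_v$ through $v$, compare them with $v$ along this line,
and perform two \emph{steps}.
\begin{description}
\item[Up step.] Let $i^*$ be the smallest index of a red edge on or above $v$, and $j^*$
the largest index of a blue edge on or below $v$. Set
\[ c_i\gets\max(c_i,\,j^*+\tfrac12)\qquad\text{for all } i\ge i^*. \]
\item[Down step.] Let $i^*$ be the largest index of a red edge on or below $v$, and $j^*$
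the smallest index of a blue edge on or above $v$. Set
\[ c_i\gets\min(c_i,\,j^*-\tfrac12)\qquad\text{for all } i\le i^*. \]
\end{description}
A step does nothing if $i^*$ or $j^*$ does not exist.
We number the steps consecutively; there are at most $2n$ of them.
An edge is \emph{alive} in the steps at $v$ if it meets $\ell_v$ and does not start at $v$.
The cursor $c_i$ \emph{passes} $b_j$ when it moves across the number $j$ during a step in
which both $r_i$ and $b_j$ are alive.

\begin{lemma}\label{lem:cursor}
The cursor $c_i$ passes exactly the blue edges that cross $r_i$. It passes each of them
once, in the left-to-right order of the crossings.
\end{lemma}

\begin{proof}
Fix $r=r_i$ and $b=b_j$. If their $x$-ranges are disjoint, they do not cross and are never
alive together. Otherwise, let $p$ and $q$ be the endpoints that bound their common
$x$-range on the left and on the right. Both edges are alive exactly in the steps after
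those at $p$, up to and including those at $q$.
For a vertex $v$ such that $\ell_v$ meets both edges, call $c_i$ \emph{correct at $v$} if
either $c_i>j$ and $r$ is above $b$ on $\ell_v$, or $c_i<j$ and $r$ is below $b$ on $\ell_v$.

\smallskip
\textbf{(a)} \emph{If $c_i$ moves across $j$ in a step at such a vertex $v$, it becomes
correct at $v$.}
In an up step we must have $i\ge i^*$ and $j\le j^*$. By $(*)$, $r$ is on or above $v$ and
$b$ is on or below $v$. Since $v$ is not on both edges, $r$ is above $b$.
A down step is symmetric.

\smallskip
\textbf{(b)} \emph{For $v\in\{p,q\}$, the cursor is correct at $v$ after the two steps at $v$.}
Suppose $r$ is above $b$ on $\ell_v$. Since $v$ lies on one of them, $r$ is on or above $v$
and $b$ is on or below $v$. So the up step leaves $c_i>j$, and by (a) the down step does not
undo this. If $r$ is below $b$, the down step leaves $c_i<j$ for the same reason.

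\smallskip
From $\ell_p$ to $\ell_q$, the vertical order of $r$ and $b$ changes once if they cross, and
never otherwise. By (a) and (b), in the first case $c_i$ passes $b$ exactly once, at a vertex
to the right of the crossing. In the second case it never passes $b$.

It remains to check the order. Let $r$ cross $b$ at $z$, and $b_{j'}$ at a point $z'$ further
right. By symmetry, assume that $r$ is above $b$ to the right of $z$, so that $c_i<j$ after
the steps at $p$. Consider the moment when the cursor passes $b_{j'}$. Then $c_i=j'$, and the
current vertex is to the right of $z'$. If this vertex is to the right of $q$, then $b$ has
already been passed. If not, $b$ meets the vertical line through $z'$ below $z'$, and $(*)$
gives $j<j'=c_i$. So again $b$ has already been passed.
\qed
\end{proof}

We cannot afford to move the cursors one by one, but they move in groups.
A \emph{box} $(s,I,J)$ consists of a step $s$, an interval $I$ of red indices and an interval
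$J$ of blue indices. It records that in step $s$ every cursor $c_i$ with $i\in I$ moves across
exactly the integers in $J$.

\begin{lemma}\label{lem:boxes}
In $O(n\log n)$ time and $O(n)$ space we can compute at most $4n$ boxes, such that each move
of a cursor in a step is recorded by exactly one box.
\end{lemma}

\begin{proof}
An ordinary sweep, with one search tree per color, finds $i^*$ and $j^*$ for all steps.
Both kinds of step preserve $c_1\le c_2\le\cdots$. Store this sequence in a balanced search
tree as a list of \emph{runs}, that is, intervals of indices with a common value.
In an up step, cut the run containing $i^*$ so that a run begins at $i^*$.
By monotonicity, the cursors that move form $g\ge0$ consecutive runs beginning there.
Output a box for each of these runs, and fuse them into one run with value $j^*+\frac12$.
A down step is symmetric.

The step takes $O((g+1)\log n)$ time and increases the number of runs by at most $2-g$.
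We start with one run and never have fewer, so the values of $g$ sum to at most $4n$.
\qed
\end{proof}

\subsection{Searching a slice of a life table}\label{sec:slices}

A \emph{life table} is a set of $m$ items, each with an integer key and a \emph{lifetime},
which is an interval of integer times. Items alive at the same time have distinct keys.
For a time $t$ and an interval $K$, the \emph{slice} $(t,K)$ is the list of the items alive at
time $t$ with keys in $K$, sorted by key.
A \emph{handle} of a node in an implicit tree is a record of constant size from which the item
of the node, and handles of its children, can be computed in $O(1)$ time.

We use two standard facts.
First, a red-black tree on $m$ items supports insertion and deletion in $O(\log m)$ time with
$O(1)$ pointer changes, and the paths from any node down to null pointers differ in length by at
most a factor of two~\cite{T83,ST86}.
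Second, a linked structure whose nodes have $O(1)$ fields and $O(1)$ incoming pointers can be
made partially persistent with $O(1)$ amortized time and space per change. Pointers can then be
followed in any past version in $O(1)$ worst-case time each~\cite{DSST89}.

\begin{lemma}\label{lem:slice}
A life table can be preprocessed in $O(m\log m)$ time and $O(m)$ space so that the following
takes $O(\log m)$ time. Given a slice, report that it is empty, or return its first item, its
last item, and a handle of the root of a binary search tree on the slice. This tree has height
$O(\log(k+1))$, where $k$ is the length of the slice.
\end{lemma}

\begin{proof}
Go through the times in order, keeping the living items in a red-black tree in which each node
also has a pointer $\nxt$ to its successor. An update still changes $O(1)$ pointers, and a node
has at most two incoming ones. Make the pointers $\lft$, $\rgt$ and $\nxt$ persistent; the colors
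are needed only in the current version. This meets the preprocessing bounds.
Given a slice $(t,K)$, binary searches find the version for time $t$ and, in it, the first and
last item of the slice, if any. From now on we work in this version.

A descent in the red-black tree may meet many consecutive nodes outside $K$.
Instead of skipping such a node, we let it stand in for the first remaining item.
Consider a triple $(a,y,w)$ of a node, a key and a node, such that the list $L$ of the items with
keys in $[\key(a),y)$ is nonempty and lies in the subtree of $w$.
Together with $t$, the triple is a handle of the root of the following tree on $L$.
\begin{itemize}
\item If $w\in L$, the root holds $w$. Its children are $(a,\key(w),\lft(w))$ and
$(\nxt(w),y,\rgt(w))$.
\item If $w\notin L$, then $L$ lies in the subtree of one child $w'$ of $w$, found by comparing
$w$ with $a$. The root holds $a$, it has no left child, and its right child is $(\nxt(a),y,w')$.
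\end{itemize}
A child is omitted if its list is empty, that is, if its first entry is null or has a key at
least its second entry. Both rules take $O(1)$ time, preserve the condition on triples, and move
the third entry one level down. They therefore define a search tree on $L$ that is no higher than
the subtree of $w$. Starting with $w$ at the root already gives height $O(\log m)$.

For the sharper bound, put the highest node $z$ of the slice at the root.
Its two children are the triples for the parts of the slice before and after $z$, where each part
uses its own highest node as $w$. All these nodes are found in $O(\log m)$ time, and the handle of
the root stores $z$ and the two triples. For the part before $z$, the node $w$ is in the left
subtree of $z$. Hence the right subtree of $w$ lies between $w$ and $z$, and has at most $k$ nodes.
So some path from $w$ down to a null pointer has length $O(\log(k+1))$, and then all such paths do.
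The part after $z$ is symmetric.
\qed
\end{proof}

\subsection{The final data structure}\label{sec:final}

We apply Lemma~\ref{lem:slice} to two life tables.

The items of the first table are the blue edges. The key of $b_j$ is $j$, and its lifetime is the
interval of steps in which it is alive. The \emph{bundle} of a box $(s,I,J)$ is the slice $(s,J)$,
read forwards if $s$ is an up step and backwards if $s$ is a down step.
Boxes with an empty bundle are discarded.

The items of the second table are the remaining boxes. The key of $(s,I,J)$ is $s$ and its lifetime
is $I$, so here the red indices play the role of time. By Lemma~\ref{lem:boxes}, boxes alive at the
same time have distinct keys. Let $S_i$ be the slice $(i,K_i)$, where $K_i$ is the interval of steps
in which $r_i$ is alive.

\begin{theorem}\label{thm:main}
For plane straight-line graphs $R$ and $B$ of total size $n$, Problem~\ref{prob:rb} can be solved in
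$O(n\log n)$ time and $O(n)$ space. Each navigation query takes $O(1)$ worst-case time, and each tree
$T_e$ has height $O(\log(k_e+1))$.
\end{theorem}

\begin{proof}
Compute the boxes and preprocess the two tables. With each box, store the first edge $f$ and the last
edge $l$ of its bundle, and a root handle for the edges strictly between them, which again form a slice.
With each red edge $r_i$, store a root handle for $S_i$. This takes $O(n)$ slice queries, so the time is
$O(n\log n)$ and the space is $O(n)$.

Let $e=r_i$. The bundles of the boxes in $S_i$, written one after another, list the edges that $c_i$
passes, in the order in which it passes them. By Lemma~\ref{lem:cursor}, this is the sorted list of the
blue edges that cross $e$. Each such edge gives its intersection with $e$ in $O(1)$ time.

We obtain $T_e$ from the tree on $S_i$ by expanding every box. A box with left subtree $A$ and right
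subtree $C$ becomes a node $f$ with left subtree $A$. If $f=l$, the right subtree of $f$ is $C$.
Otherwise the right child of $f$ is $l$, the right subtree of $l$ is $C$, and the left subtree of $l$ is
the tree on the edges between $f$ and $l$, mirrored if the box belongs to a down step.
In both cases the in-order sequence is $A$, the bundle, $C$, so $T_e$ is a search tree on the
intersections along $e$. Since no bundle is empty, $S_i$ and each of its bundles have length at most $k_e$.
A downward path in $T_e$ uses at most two nodes per level of the tree on $S_i$, and then enters at most one
tree of the first table. Thus the height is $O(\log(k_e+1))$.

A node of $T_e$ is described by a handle in one of the two tables, and one bit that distinguishes $f$ from
$l$, or mirrored from not mirrored. The root and the children of a node are therefore available in $O(1)$
time. When a child query creates such a description, it adds a pointer to the description it was given.
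This answers parent queries in $O(1)$ time.
\qed
\end{proof}

\section{Applications}\label{sec:appl}

The applications in~\cite{IKL17} access their structure by searching the trees $T_e$, so
Theorem~\ref{thm:main} can replace it in each of them. We spell out the most direct one.
In the batched red-blue search problem~\cite{dmt06}, each red edge has at most one special intersection.
Given an intersection on a red edge, an oracle tells whether the special one is there, to its left or to
its right. One descent in each tree $T_e$ gives the following.

\begin{corollary}
The batched red-blue search problem can be solved in $O(n)$ space and $O(n\log n)$ time, plus
$O(\sum_e\log(k_e+1))=O(n\log n)$ calls to the oracle.
\end{corollary}

\section{A Lower Bound for Perfectly Balanced Trees}\label{sec:perfect}

This section justifies our reading of \emph{balanced} in Problem~\ref{prob:rb}.
We use Chazelle's pointer machine model and his counting argument~\cite{C90}.
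A data structure is a fixed directed graph of \emph{cells} with bounded out-degree, and each cell names
at most one blue edge. A search on $e$ starts at a cell assigned to $e$, and spends unit time to follow a
pointer out of any cell it has visited. To return an intersection with $b$, it must visit a cell that
names $b$. All other computation is free. We make no claim about the word RAM.

\begin{proposition}
In this model, a solution to Problem~\ref{prob:rb} with perfectly balanced trees and $O(1)$ time per
navigation query needs $\Omega(n\log n/\log\log n)$ cells on some inputs.
\end{proposition}

\begin{proof}
Let $t=2^d\ge4$ and $N=t^t$, and write the integers in $[0,N)$ with $t$ digits in base $t$.
Take parallel, nearly vertical blue segments $b_0,\ldots,b_{2N-1}$, from left to right.
For each $q\in\{1,t,\ldots,t^{t-1}\}$ and each $a\in[0,N)$ whose digit of weight $q$ is zero, add a
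horizontal red segment, at a height of its own, that crosses exactly $b_{a+1},\ldots,b_{a+tq-1}$.
There are $N$ red segments, so $n=\Theta(N)$ and $t=\Theta(\log n/\log\log n)$.

Since $tq$ is a power of two, the perfectly balanced tree of such a segment is the complete binary tree.
Its top $d$ levels hold the blue edges with indices $a+q,a+2q,\ldots,a+(t-1)q$.
Any two of these indices differ only in the digit of weight $q$, and so determine $q$ and $a$.
Hence no pair of blue edges occurs in the top $d$ levels of two different trees.

Traversing the top $d$ levels of one tree takes $O(t)$ queries. The visited cells, each attached to the
cell from which it was first reached, form a rooted tree of size $O(t)$. Mark in it one cell for each of
the $t-1$ blue edges. The $t-2$ distances between marked cells that are consecutive in preorder sum to
$O(t)$, so at least half of them are at most a constant $D$. Charge each of these close pairs to its lowest
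common ancestor. A cell reaches only $O(1)$ cells within $D$ pointers, so it can be charged for only $O(1)$
pairs of blue edges, and each pair arises from at most one red segment. There are at least $N(t-2)/2$
charges in all, and thus $\Omega(Nt)$ cells.
\qed
\end{proof}

\end{document}
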